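# Random Generalised Primes and the Riemann Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider generalised prime systems whose integers satisfy $N(x)=ax+O(x^\beta)$ with $\beta<\frac12$. We ask whether such a system can satisfy the Riemann Hypothesis if some of its primes are chosen at random, and show that it cannot, however the other primes are chosen. For the usual independent sampling of primes from $\mathrm{li}(x)$, the following holds almost surely: for every such system satisfying the Riemann Hypothesis, the random primes $q$ lying within $q^{-125}$ of a prime of the system have a convergent sum of reciprocals. We also exclude the rational primes randomly perturbed by relative amounts $\exp(-(\log p)^\theta)$ with $\theta<2$, and Poisson sets of intensity $(\log x)^{-b}$ with $b<2$. The proof locates many zeros to the right of the critical line.

## §1. Introduction

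### 1.1 Generalised primes and the square-root barrier

Let $\mathcal P$ be a *generalised prime system* in the sense of Beurling [1], that is, an unbounded non-decreasing sequence of real numbers greater than 1. Its *generalised integers* $n$ are the finite products of its members, counted with multiplicity. Write $N(x)$ for the number of $n\le x$. Let $\Lambda(n)=\log p$ if $n$ is formally a power of $p\in\mathcal P$, and $\Lambda(n)=0$ otherwise. Put
$$\psi(x)=\sum_{n\le x}\Lambda(n),\qquad \zeta(s)=\sum_n\frac1{n^s},\qquad \phi(s)=-\frac{\zeta'(s)}{\zeta(s)}=\sum_n\frac{\Lambda(n)}{n^s}.$$

One calls $\mathcal P$ an *$[\alpha,\beta]$-system* if $\psi(x)=x+O(x^{\alpha+\varepsilon})$ and $N(x)=ax+O(x^{\beta+\varepsilon})$ for some $a>0$ and every $\varepsilon>0$, and neither exponent can be lowered. Then $\zeta(s)\ne0$ for $\Re s>\alpha$ ([6], Theorem 2.1).

We are concerned with systems for which
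$$N(x)=ax+O(x^\beta)\qquad\text{for some } a>0 \text{ and } 0\le\beta<\tfrac12, \tag{1.1}$$
and which satisfy the *Riemann Hypothesis* (RH), meaning that $\zeta(s)\ne0$ for $\Re s>\frac12$. The standard candidates are arithmetic. The main source of non-arithmetic systems is random choice, which gives RH readily but stops at the exponent $\frac12$ for $N(x)$. This leads to the following problem.

> *Can a randomly chosen sequence of primes be corrected, by adding, deleting or moving primes, to a system satisfying both (1.1) and RH?*

We show that the answer is no, unless the correction discards nearly all the random primes. The correction may depend on the random sequence in any way. Our results are unconditional. They do not classify the systems satisfying (1.1) and RH.

In §2 we derive a one-sided bound for sums over primes. In §3 we attach a non-negative weight to a random sequence and estimate its Fourier transform at all frequencies simultaneously. In §4 we combine these to prove the main result, Theorem 4.1, and give examples.

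### 1.2 Earlier work

- Hilberdink ([5], 2005) proved that $\max\{\alpha,\beta\}\ge\frac12$ for every $[\alpha,\beta]$-system. He also reported Montgomery's suggestion that $[\alpha,\beta]$-systems might be constructed probabilistically (see [2], §1).
- Diamond, Montgomery and Vorhauer ([4], 2006) introduced the probabilistic method in this subject. Zhang ([11], 2007) used it to obtain a system with both error terms $O(x^{1/2+\varepsilon})$. Broucke and Vindas ([3], 2024) refined it and obtained a $[0,\frac12]$-system.
- Broucke, Debruyne and Révész ([2], 2023) used random primes to construct $[\alpha,\beta]$-systems for all $\alpha\in[0,1)$ and $\beta\in[\frac12,1)$. They observed that their approximation theorem cannot reach $\beta<\frac12$. Their $[\frac12,\beta]$-systems with $\beta<\frac12$ are modifications of the rational primes, and rely on the classical Riemann Hypothesis.
- Pavlenkov ([9], 2026) obtained a non-classical system with $N(x)=x+o(\log x)$ by altering a very sparse set of rational primes.

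Hilberdink's theorem excludes $\beta<\frac12$ when $\alpha<\frac12$. We extend this exclusion to the boundary $\alpha=\frac12$ for systems with a random part. There it must distinguish random primes from the rational ones.

### 1.3 The source of the obstruction

This subsection is heuristic and is not used later. Under (1.1) and RH, a smoothed form of
$$\sum_{p\le X}\frac{\log p}{\sqrt p}\cos(t\log p)$$
is at most $C\log t$. Its standard deviation has order $\log X$. When $t$ is a fixed power of $X$, the sum therefore never exceeds a fixed number of standard deviations. Random primes give Gaussian tails and break this bound. The main difficulty is to show that the remaining primes cannot cancel the large values.

The one-sided bound is an analogue of the familiar positivity in Weil's explicit formula, with Landau's local method replacing the functional equation. Related departures from Gaussian behaviour for Riemann's zeta function are discussed by Hughes and Rudnick [7]. We detect large values with a Riesz product, as in the theory of lacunary series and in the spirit of Soundararajan's resonance method [10].

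## §2. A one-sided bound for sums over primes

Throughout this section $\mathcal P$ satisfies (1.1). We write $X=e^L$ and take $L$ sufficiently large in terms of $\mathcal P$.

### 2.1 The logarithmic derivative

The formula
$$\zeta(s)=\frac{as}{s-1}+s\int_1^\infty\frac{N(x)-ax}{x^{s+1}}\,dx$$
continues $\zeta(s)$ to $\Re s>\beta$, apart from a simple pole at 1. It also gives $\zeta(\sigma+it)=O(t)$ for $t\ge2$, uniformly for $\frac14+\frac\beta2\le\sigma\le4$. Since $\phi(1+1/L)=L+O(1)$, we have
$$\sum_{n\le X}\frac{\Lambda(n)}n\le e\,\phi\Bigl(1+\frac1L\Bigr)\le3L,\qquad \sum_{n\le X}\frac{\Lambda(n)}{\sqrt n}\le3L\sqrt X. \tag{2.1}$$

**Lemma 2.1**
*For $\frac12\le\sigma\le2$ and $t\ge t_0(\mathcal P)$,*
$$\phi(\sigma+it)=-\sum_\rho\frac1{\sigma+it-\rho}+O(\log t).$$
*The sum runs over $O(\log t)$ zeros of $\zeta$, all with $|\Im\rho-t|\le2$. The implied constants depend only on $\beta$.*

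*Proof.* We use Landau's lemma ([8], Lemma 6.3). Let $f$ be analytic on $|z|\le1$, with $|f|\le K$ there and $f(0)\neq0$, and fix $0<r<r'<1$. Then for $|z|\le r$,
$$\frac{f'(z)}{f(z)}=\sum_{|z_k|\le r'}\frac1{z-z_k}+O_{r,r'}\Bigl(\log\frac K{|f(0)|}\Bigr),$$
where the $z_k$ are the zeros of $f$. By Jensen's formula, the number of terms is $O_{r'}(\log(K/|f(0)|))$.

Take $f(z)=\zeta(2+it+dz)$ with $d=\frac74-\frac\beta2$, and let $r=3/(2d)$ and $r'=(1+r)/2$. Here $K=O(t)$, and the Euler product gives $|f(0)|\ge1/\zeta(2)$. Hence $\log(K/|f(0)|)\le2\log t$ for large $t$. $\square$

### 2.2 Smoothing with the Fejér kernel

Define
$$S_\sigma(t)=\sum_{n\le X}\frac{\Lambda(n)}{n^\sigma}\Bigl(1-\frac{\log n}L\Bigr)\cos(t\log n).$$

**Proposition 2.2**
*Let $\frac12\le\sigma_0\le\frac34$, $\sigma=\sigma_0+1/L$ and $t\ge X^3$. Suppose that $\zeta$ has no zero with $\Re\rho>\sigma_0$ and $|\Im\rho-t|\le X^2+2$. Then*
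$$S_\sigma(t)\le C\log t,$$
*where $C$ depends only on $\beta$.*

*Proof.* Put
$$W(z)=\int_{-L}^L\Bigl(1-\frac{|u|}L\Bigr)e^{uz}\,du=\frac{(e^{Lz/2}-e^{-Lz/2})^2}{Lz^2}.$$
For real $y$ we have $W(iy)\ge0$, and $\int_{\mathbb R}W(iy)\,dy=2\pi$. Also $|W(z)|\le4X^{3/2}/(L|z|^2)$ for $0\le\Re z\le\frac32$. By Laplace inversion,
$$S_\sigma(t)=\Re\,\frac1{2\pi i}\int_{\Re z=2-\sigma}\phi(\sigma+it+z)W(z)\,dz.$$

The part with $|\Im z|>X^2$ is $O(\phi(2)X^{-1/2})$. Move the remaining part to $\Re z=0$. By hypothesis no singularity is crossed. On the two horizontal segments Lemma 2.1 gives $\phi=O(L\log t)$, so they contribute $O(X^{-5/2}\log t)$.

On the new vertical segment, every zero in Lemma 2.1 lies to the left of the point $\sigma+i(t+y)$. The fractions in that lemma therefore have positive real part, and
$$\Re\,\phi(\sigma+i(t+y))\le C_1(\beta)\log t\qquad(|y|\le X^2).$$
Since $W(iy)\ge0$, this segment contributes at most $C_1(\beta)\log t$. $\square$

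## §3. Random primes and Riesz products

### 3.1 Random sequences

By a *random sequence of primes* we mean a sequence $\mathcal Q=(q_j)$ of independent random variables with the following two properties.

**R1** There are constants $x_j>1$ such that $x_j\le q_j\le2x_j$ and $\#\{j:x_j\le x\}=O(x)$.

**R2** The variable $\ell_j=\log q_j$ has a density whose total variation $\Delta_j$ on $\mathbb R$ is finite.

By R2, the density of $\ell_j$ is at most $\Delta_j$, and integration by parts gives
$$|\mathbb E\,e^{i\tau\ell_j}|\le\Delta_j/|\tau|\qquad(\tau\ne0). \tag{3.1}$$

For a positive integer $L$, with $X=e^L$, put
$$J=\{j:X^{4/5}\le x_j\le X^{9/10}\},\qquad E=\sum_{j\in J}\frac1{x_j},\qquad \Delta=\max\Bigl\{X,\ \max_{j\in J}\Delta_j\Bigr\}.$$
A *height function* is a non-random function $h=h(L)$, defined on an infinite set of integers, such that
$$100\log\Delta\le h\le EL^2. \tag{3.2}$$
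From now on $L$ is a large member of this set, and $T=e^h$. By R1 and (3.2),
$$|J|\le X,\qquad E=O(L),\qquad h=O(L^3),\qquad X\le\Delta\le T^{1/100}.$$

### 3.2 The weight and its Fourier transform

Let
$$\lambda=\sqrt{\frac h{200E}},\qquad r_j=\frac\lambda{\sqrt{x_j}}\quad(j\in J).$$
Then $\lambda\le L$, and so
$$r_j\le LX^{-2/5}\le\tfrac12,\qquad \sum_{j\in J}r_j^2=\frac h{200},\qquad \sum_{j\in J}r_j^6=O(L^7X^{-8/5}). \tag{3.3}$$
Define
$$R(t)=\prod_{j\in J}(1+2r_j\cos t\ell_j)\ge0,\qquad \widetilde R(t)=R(t)-1-2\sum_{j\in J}r_j\cos t\ell_j.$$

**Proposition 3.1**
*Almost surely, the following hold for all sufficiently large $L$.*

(i) *$|\ell_i-\ell_j|\ge T^{-1/4}$ for all distinct $i,j\in J$.*

(ii) $\displaystyle\int_{\sqrt T}^TR(t)^2\,\frac{dt}t\le T^{1/40}$.

(iii) $\displaystyle\sup_{v\in\mathbb R}\Bigl|\int_{\sqrt T}^T\widetilde R(t)e^{-itv}\,\frac{dt}t\Bigr|\le X^{-0.52}$.

The uniformity in (iii) is what will allow the other primes to depend on $\mathcal Q$.

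*Proof.* By the Borel–Cantelli lemma, it suffices to show that each probability of failure is summable over $L$. For (i) this probability is at most $2X^2\Delta T^{-1/4}\le2X^{-22}$.

Let $1\le k\le6$ be an integer. The constant Fourier coefficient of $(1+2r_j\cos\vartheta)^k$ is at most the mean of $e^{2kr_j\cos\vartheta}$, and hence at most $e^{k^2r_j^2}$. The other coefficients are non-negative and sum to at most $2^k$. By independence, (3.1) and (3.3), for $t\ge\sqrt T$ we have
$$\mathbb E\,R(t)^k\le\prod_{j\in J}\bigl(e^{k^2r_j^2}+2^k\Delta T^{-1/2}\bigr)=O(T^{k^2/200}). \tag{3.4}$$
Take $k=2$. By Markov's inequality, (ii) fails with probability $O(hT^{-1/200})=O(L^3X^{-1/2})$. Taking $k=6$ and using $|R-\widetilde R|\le1+X$, we also obtain
$$\mathbb E\,\widetilde R(t)^6=O(T^{0.18}). \tag{3.5}$$

For (iii), divide $[\sqrt T,T]$ into at most $h$ intervals $I=[V,V']$ with $V'\le2V$. Fix one, and let $g(t)=\widetilde R(t)/t$ on $I$ and $g(t)=0$ elsewhere. The function $g*g*g$ is supported in an interval of length $3V$. By the Cauchy–Schwarz inequality,
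$$\sup_v|\hat g(v)|^6\le\|g*g*g\|_1^2\le3V\|g*g*g\|_2^2=3V\int_D\prod_{i=1}^6\frac{\widetilde R(t_i)}{t_i}\,dt_1\cdots dt_5.$$
Here $t_6=t_1+t_2+t_3-t_4-t_5$, and $D$ is the set where all six $t_i$ lie in $I$. The volume of $D$ is at most $V^5$, and
$$\mathbb E\sup_v|\hat g(v)|^6\le\frac3{V^5}\int_D\Bigl|\mathbb E\prod_{i=1}^6\widetilde R(t_i)\Bigr|\,dt_1\cdots dt_5. \tag{3.6}$$

Write $\mathbf t=(t_1,\dots,t_6)$ and $\mathbf u=(1,1,1,-1,-1,-1)$. Call $\mathbf t$ *regular* if
$$|\mathbf e\cdot\mathbf t|\ge T^{1/4}\qquad\text{for every }\mathbf e\in\{0,\pm1\}^6\setminus\{\mathbf 0,\pm\mathbf u\}.$$
Each of these $\mathbf e\cdot\mathbf t$ is a non-zero integral linear form in $t_1,\dots,t_5$. The points that are not regular therefore have volume $O(T^{1/4}V^4)$. By Hölder's inequality and (3.5), their contribution to (3.6) is
$$O(T^{1/4}V^{-1}T^{0.18})=O(T^{-0.07})=O(X^{-7}).$$

Now let $\mathbf t$ be regular. We have
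$$\widetilde R(t)=\sum_{(e_j)}\ \prod_{j\in J}r_j^{|e_j|}\exp(ie_jt\ell_j),$$
where the sum is over vectors in $\{0,\pm1\}^J$ with at least two non-zero entries. Hence $\mathbb E\prod_i\widetilde R(t_i)$ is a sum over certain $6\times|J|$ matrices, each of which has at least two non-zero columns. By independence, the matrix with columns $\mathbf e_j$ contributes
$$\prod_{j\in J}r_j^{\|\mathbf e_j\|_1}\,\mathbb E\exp\bigl(i(\mathbf e_j\cdot\mathbf t)\ell_j\bigr).$$
The $j$th factor is 1 if $\mathbf e_j=\mathbf 0$, and $r_j^6$ if $\mathbf e_j=\pm\mathbf u$. Otherwise its modulus is at most $\Delta T^{-1/4}$, by (3.1). Put
$$\delta=\sum_{j\in J}\bigl(2r_j^6+3^6\Delta T^{-1/4}\bigr)=O(L^7X^{-8/5}).$$
Summing according to the number $m$ of non-zero columns gives
$$\Bigl|\mathbb E\prod_{i=1}^6\widetilde R(t_i)\Bigr|\le\sum_{m\ge2}\frac{\delta^m}{m!}=O(L^{14}X^{-16/5}).$$

Thus (3.6) is $O(L^{14}X^{-16/5})$. There are $O(L^3)$ intervals, so by Minkowski's inequality the supremum in (iii) has sixth moment $O(L^{32}X^{-16/5})$. It follows that (iii) fails with probability $O(L^{32}X^{-0.08})$. $\square$

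## §4. Zeros to the right of the critical line

### 4.1 The main theorem

Given a system $\mathcal P$, let $J^*$ be the set of $j\in J$ for which some $p\in\mathcal P$ satisfies $|\log p-\ell_j|\le1/T$. In particular, $j\in J^*$ whenever $j\in J$ and $q_j\in\mathcal P$. Put
$$E^*=\sum_{j\in J^*}\frac1{x_j},\qquad M=\frac{(E^*L)^2}{Eh}.$$

**Theorem 4.1**
*For each $\beta\in[0,\frac12)$ there is a constant $M_0(\beta)\ge e^4$ with the following property. Let $\mathcal Q$ be a random sequence of primes and $h$ a height function. Then almost surely the following holds, simultaneously for all systems $\mathcal P$ satisfying (1.1).*

*For every sufficiently large $L$ with $M\ge M_0(\beta)$, the function $\zeta(s)$ has at least $T^{1/3}$ zeros in the region*
$$\Re s>\frac12+\frac{\log M}{4L},\qquad \tfrac12\sqrt T\le\Im s\le2T. \tag{4.1}$$

*Proof.* Fix an outcome for which Proposition 3.1 holds. The rest of the argument is deterministic. Let $\mathcal P$ satisfy (1.1), let $L$ be large with $M\ge e^4$, and suppose that (4.1) contains fewer than $T^{1/3}$ zeros. Put
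$$\sigma_0=\frac12+\frac{\log M}{4L},\qquad \sigma=\sigma_0+\frac1L.$$
Since $M\le EL^2/h=O(L^2)$, we have $\sigma_0\le\frac34$. We shall bound
$$\mathcal I=\int_{\sqrt T}^TS_\sigma(t)R(t)\,\frac{dt}t$$
from below and from above.

*The kernel.* Let $k(u)=\int_{\sqrt T}^T\cos(tu)\,dt/t$. Then
$$|k(u)|\le\frac2{|u|\sqrt T},\qquad k(u)\ge-2,\qquad k(u)\ge\frac h3\ \text{ if }|u|\le\frac1T. \tag{4.2}$$
The first bound follows by integration by parts. For the second, the range $t|u|\le1$ contributes a non-negative amount, and the rest has modulus at most 2. For the third, $k(0)=h/2$ and $k(0)-k(u)\le T^2u^2/4$.

Set $F(v)=\int_{\sqrt T}^TR(t)\cos(tv)\,dt/t$. By (iii), for every real $v$,
$$\Bigl|F(v)-k(v)-\sum_{j\in J}r_j\bigl(k(v-\ell_j)+k(v+\ell_j)\bigr)\Bigr|\le X^{-0.52}. \tag{4.3}$$
In particular $F(0)=h/2+o(1)\le h$.

*The lower bound.* Let $1<n\le X$ be a generalised integer and put $v=\log n$. Then $v\ge\log p_1>0$, where $p_1$ is the least member of $\mathcal P$. By (i), at most one index $j$ satisfies $|v-\ell_j|<\frac12T^{-1/4}$. Apart from $r_jk(v-\ell_j)$ for that index, the terms involving $k$ in (4.3) total $O(XT^{-1/4})$. If the index exists, then $n\le4x_j$, so $r_j\le2\lambda/\sqrt n$. In every case, (4.2) gives
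$$F(\log n)\ge-\frac{4\lambda}{\sqrt n}-2X^{-0.52}. \tag{4.4}$$

For each $j\in J^*$ choose $p\in\mathcal P$ with $|\log p-\ell_j|\le1/T$. By (i), these primes are distinct. For them we have the better bound
$$F(\log p)\ge\frac{\lambda h}{3\sqrt{x_j}}-2X^{-0.52}. \tag{4.5}$$
They also satisfy
$$\log p\ge\frac{3L}4,\qquad 1-\frac{\log p}L\ge\frac1{20},\qquad p^{-\sigma}\ge\frac{M^{-1/4}}{e\sqrt p}\ge\frac{M^{-1/4}}{6\sqrt{x_j}}.$$

Now
$$\mathcal I=\sum_{n\le X}\frac{\Lambda(n)}{n^\sigma}\Bigl(1-\frac{\log n}L\Bigr)F(\log n),$$
and the coefficients of $F(\log n)$ are non-negative. Use (4.5) for the chosen primes and (4.4) for all other terms. With (2.1), this yields
$$\mathcal I\ge\frac{M^{-1/4}\lambda LhE^*}{500}-12\lambda L-6LX^{-0.02}.$$
Since $E^*\le E$ and $L\le h$, we have $hE^*\ge M$. So the first term is at least twice the second once $M\ge12000^{4/3}$. Also $\lambda LE^*=h\sqrt{M/200}$. For such $M$, therefore,
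$$\mathcal I\ge\frac{M^{1/4}h^2}{15000}-1. \tag{4.6}$$

*The upper bound.* Let $B$ be the set of $t\in[\sqrt T,T]$ lying within $X^2+2$ of the ordinate of a zero with $\Re\rho>\sigma_0$. Every zero that contributes to $B$ lies in (4.1). Hence
$$\int_B\frac{dt}t\le3X^2T^{-1/6}.$$
Outside $B$, Proposition 2.2 gives $S_\sigma(t)\le Ch$. On $B$ we use $|S_\sigma(t)|\le3L\sqrt X$, the Cauchy–Schwarz inequality and (ii). As $R\ge0$, we obtain
$$\mathcal I\le Ch\,F(0)+3L\sqrt X\,\bigl(3X^2T^{-1/6}\,T^{1/40}\bigr)^{1/2}\le Ch^2+1, \tag{4.7}$$
where the last step uses $X\le T^{1/100}$.

The bounds (4.6) and (4.7) are incompatible once $M$ exceeds a constant depending only on $\beta$. $\square$

### 4.2 Consequences and examples

Call $\mathcal P$ *critical* if it satisfies (1.1) and its zeta function has only finitely many zeros with $\Re s>\frac12$. Every $[\frac12,\beta]$-system with $\beta<\frac12$ is critical.

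**Corollary 4.2**
*Let $\mathcal Q$ be a random sequence of primes with $E\asymp1$ and $\log\Delta=O(L^\theta)$ for some $\theta\in[1,2)$. Almost surely, every critical system $\mathcal P$ satisfies*
$$\sum_{j:\ q_j\in\mathcal P}\frac1{q_j}<\infty.$$
*If $\Delta_j=O(x_j)$, the sum still converges when extended to all $j$ with $\operatorname{dist}(q_j,\mathcal P)\le q_j^{-125}$.*

*Proof.* For large $L$, $h=100\log\Delta$ is a height function. If $\mathcal P$ is critical, Theorem 4.1 gives $M<M_0(\beta)$ for all large $L$. Hence $E^*=O(L^{\theta/2-1})$.

Take $L_1$ large and $L_{m+1}=\lfloor9L_m/8\rfloor$. These integers grow geometrically, and the corresponding sets $J$ cover all but finitely many indices. Summing the bound for $E^*$ over $m$ proves the first statement.

If $\Delta_j=O(x_j)$, then $\Delta=X$ and $T=X^{100}$ for large $L$. For $j\in J$, the inequality $|p-q_j|\le q_j^{-125}$ then implies $|\log p-\ell_j|\le1/T$. So the additional indices also belong to $J^*$. $\square$

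**Corollary 4.3**
*Let $\mathcal Q$ be a random sequence of primes with $E\asymp1$ and $\log\Delta=o(L^2)$. Almost surely the following holds. Suppose that $\mathcal P$ satisfies (1.1) and that*
$$\limsup_{L\to\infty}\sum_{j\in J,\ q_j\in\mathcal P}\frac1{q_j}>0.$$
*Then, for some $c>0$, $\zeta(s)$ has infinitely many zeros $\rho$ with*
$$\Re\rho>\frac12+\frac c{\sqrt{\log\Im\rho}}.$$

*Proof.* Apply Theorem 4.1 with $h=\varepsilon L^2$, simultaneously for all sufficiently small rational $\varepsilon>0$. Then $M=(E^*)^2/(\varepsilon E)$. For a suitable $\varepsilon$ we thus have $M\ge M_0(\beta)$ for infinitely many $L$. The resulting zeros satisfy $\Re\rho>\frac12+1/L$ and $\log\Im\rho\ge\varepsilon L^2/3$. We may take $c=\sqrt{\varepsilon/3}$. $\square$

**Examples**

1. *Sampling from $\mathrm{li}(x)$.* Let $\mathrm{li}(x_j)=j$. For large $j$, choose $q_j\in[x_j,x_{j+1}]$ independently with law $dx/\log x$, as in [3]. Then $\Delta_j=O(x_j)$ and $E\to\log\frac98$. Both parts of Corollary 4.2 apply, as does Corollary 4.3. Since $\sum1/q_j=\infty$, this answers the problem of §1.1.

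2. *Perturbing the rational primes.* Let $1\le\theta<2$, and let the $\xi_p$ be independent and uniform on $[0,1]$. For rational primes $p$ put
$$q_p=p\exp\bigl(\xi_p\,e^{-(\log p)^\theta}\bigr).$$
Take $x_p=p$. Then $E\to\log\frac98$ by Mertens' theorem, and $\log\Delta=O(L^\theta)$. So almost surely no critical system contains a set of the $q_p$ with divergent sum of reciprocals. For $\theta>1$, the perturbation is eventually smaller than any fixed power of $1/p$.

3. *Sparse Poisson sets.* Let $\mathcal Q$ be a Poisson process on $[2,\infty)$ with intensity $(\log x)^{-b}$, where $1\le b<2$. Almost surely the number of points in $[2^m,2^{m+1})$ is asymptotic to its mean. Conditionally on these numbers, the points may be taken to be independent, with $\Delta_j=O(1)$ and $E\asymp L^{1-b}$. Take $h=100L$. If $\mathcal P\supset\mathcal Q$, then $M\asymp L^{2-b}\to\infty$. Hence almost surely no critical system contains $\mathcal Q$, although for $b>1$ its counting function is only $o(x/\log x)$.

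*Remark.* We do not know whether the ranges $\theta<2$ and $b<2$ are best possible. Nor do we assert that a system containing $\mathcal Q$ and satisfying (1.1) exists in these examples. What is proved is that any such system violates the Riemann Hypothesis.

## References

[1] A. Beurling, Analyse de la loi asymptotique de la distribution des nombres premiers généralisés, I, *Acta Math.* **68** (1937), 255–291.

[2] F. Broucke, G. Debruyne and Sz. Gy. Révész, Some examples of well-behaved Beurling number systems, arXiv:2309.01567.

[3] F. Broucke and J. Vindas, A new generalized prime random approximation procedure and some of its applications, *Math. Z.* **307** (2024).

[4] H. G. Diamond, H. L. Montgomery and U. M. A. Vorhauer, Beurling primes with large oscillation, *Math. Ann.* **334** (2006), 1–36.

[5] T. W. Hilberdink, Well-behaved Beurling primes and integers, *J. Number Theory* **112** (2005), 332–344.

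[6] T. W. Hilberdink and M. L. Lapidus, Beurling zeta functions, generalised primes, and fractal membranes, *Acta Appl. Math.* **94** (2006), 21–48.

[7] C. P. Hughes and Z. Rudnick, Linear statistics for zeros of Riemann's zeta function, *C. R. Math. Acad. Sci. Paris* **335** (2002), 667–670.

[8] H. L. Montgomery and R. C. Vaughan, *Multiplicative Number Theory I: Classical Theory*, Cambridge University Press, 2007.

[9] V. Pavlenkov, Beurling's uniqueness conjecture: when it fails and when it holds, arXiv:2611.37453.

[10] K. Soundararajan, Extreme values of zeta and $L$-functions, *Math. Ann.* **342** (2008), 467–486.

[11] W.-B. Zhang, Beurling primes with RH and Beurling primes with large oscillation, *Math. Ann.* **337** (2007), 671–704.
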